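\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\A}{\mathcal A}
\newcommand{\AS}{\mathcal A_{\mathcal S}}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Least area free boundary minimal hypersurfaces]{Least area free boundary minimal hypersurfaces in all dimensions}
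\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize area among all stationary integral varifolds with free boundary that are relative cycles mod 2, in an arbitrary compact manifold of dimension at least three. The minimum is attained, and every minimizer is a multiplicity one minimal hypersurface, embedded away from a set of codimension seven, of Morse index at most one. An unstable minimizer realizes the width and is properly embedded, with no convexity assumption on the boundary. Examples show that the mod 2 condition cannot be dropped and that a stable minimizer may touch the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},\partial M,g)$, $n\ge2$, be a compact connected Riemannian manifold whose boundary may be empty. A \emph{free boundary minimal hypersurface} (FBMH) has zero mean curvature, and its boundary, if any, meets $\partial M$ at a right angle. The min-max construction of such hypersurfaces was proposed by Almgren. It was carried out in closed manifolds by Pitts \cite{Pit} and Schoen--Simon \cite{SS}, in manifolds with boundary by Li--Zhou \cite{LZ} for $n\le6$, and recently for all $n$ by Bellettini--Li--Parise--Sarnataro \cite{BLPS}. In this paper a FBMH is connected and embedded away from a singular set of dimension at most $n-7$, and its interior may touch $\partial M$; see Definition \ref{def:fbmh}.

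Put $a(\Sigma)=\area(\Sigma)$ if $\Sigma$ is two-sided and $a(\Sigma)=2\area(\Sigma)$ otherwise, and let
\[\A_1=\inf\{a(\Sigma):\Sigma\text{ is a FBMH in }M\}.\]
For orientable $M$ and $n\le6$, Guang--Wang--Zhou \cite{GWZ} proved that $\A_1$ is realized by a FBMH of index at most one, which may touch $\partial M$. This suggests the following.

\begin{question}\label{Q}
Is there a FBMH of least area in every dimension? Does it remain least when self-intersecting and singular competitors are admitted? When is it properly embedded?
\end{question}

We answer these questions for a large class of competitors. Let $\nu$ be the outward unit normal of $\partial M$. Let $\mathcal V$ be the set of nonzero integral $n$-varifolds $V$ in $M$ such that
\begin{equation}\label{eq:stat}
\delta V(X)\ge0\quad\text{whenever }\langle X,\nu\rangle\ge0\text{ on }\partial M,
\end{equation}
and such that the mod 2 chain $[V]$, given by the points of odd multiplicity, has no boundary in the interior of $M$. If $\partial M=\emptyset$, then \eqref{eq:stat} says that $V$ is stationary. The class $\mathcal V$ contains all FBMHs and all compact immersed free boundary minimal hypersurfaces, including branched surfaces. Set
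\[\A_0=\inf\{\M(V):V\in\mathcal V\},\]
where $\M$ is the mass. Let $W$ be the width of the fundamental class (Section \ref{sec:minmax}). Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $M^{n+1}$ be a compact connected Riemannian manifold, with or without boundary, and $n\ge2$. Then $\A_0$ is attained. Every minimizer is a FBMH $\Sigma$ with multiplicity one, and it has the following properties.
\begin{enumerate}
\item $\Sigma$ has index $0$ or $1$.
\item If $\Sigma$ has index $1$, then it is two-sided, separates $M$, is properly embedded, is area minimizing near each of its points, and has area $W$.
\item If $\Sigma$ is nontrivial in relative mod $2$ homology, for instance if it is one-sided, then it minimizes area in its class and is stable and properly embedded.
\end{enumerate}
\end{theorem}

For $n\le6$, the least area among \emph{immersed} free boundary minimal hypersurfaces is therefore attained, and only by embedded ones. For any $n$, a manifold without stable FBMHs contains a properly embedded FBMH of index one. The same method treats the normalization of \cite{GWZ}, and the next statement contains the main theorem of that paper.

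\begin{theorem}\label{thm:weighted}
If $M$ is also orientable, then $\A_1$ is realized for every $n\ge2$. Let $\Sigma$ be any FBMH with $a(\Sigma)=\A_1$.
\begin{enumerate}
\item If $\Sigma$ is orientable, then either it is stable, or it has index $1$ and all the properties in Theorem \ref{thm:main}(2).
\item If $\Sigma$ is non-orientable, then its two-sided double cover is stable, and hence so is $\Sigma$.
\end{enumerate}
\end{theorem}

One might hope to admit all stationary integral varifolds, or to obtain properness in every case. Both statements are false.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item The round lens space $L(3,1)$ contains a nonzero stationary integral $2$-varifold of mass less than $\A_0$.
\item For each $n\ge2$ there is a manifold whose only minimizer for $\A_0$ is stable and touches $\partial M$. In this manifold, the infimum of area among properly embedded FBMHs is not attained.
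\end{enumerate}
\end{proposition}

Without the mod 2 condition one loses at most a factor of two. Indeed, if $V\ne0$ is integral and satisfies \eqref{eq:stat}, then $2V\in\mathcal V$, so $\M(V)>\A_0/2$ by Theorem \ref{thm:main}.

\medskip
In closed manifolds with $n\le6$, Mazet--Rosenberg \cite{MR} proved that $\A_1$ is realized. Song \cite{Song} then showed that a least area hypersurface exists among immersed ones and is embedded, in analogy with the theorem of Calabi--Cao \cite{CC} on geodesics. Under positive Ricci curvature, the least area property of the min-max hypersurface is known in all dimensions by Zhou \cite{Zh15,Zh17}; see also \cite{RL}. Under the same assumption, its minimizing properties near singular points were obtained by Chodosh--Liokumovich--Spolaor \cite{CLS} and Caniato--Gaudet--Sarnataro--Schulze--Talipov \cite{CGSST}. For manifolds with boundary, \cite{GWZ} was preceded by Wang's theorem \cite{Wang} for convex boundary and nonnegative Ricci curvature. To our knowledge, Theorem \ref{thm:main} is new in every dimension when $\partial M\neq\emptyset$. For closed manifolds, the range $n\ge7$ without curvature assumptions appears to be new, and the class $\mathcal V$ appears to be new already for $n=2$.

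\begin{remark}
We use the preprint \cite{BLPS} for two results: compactness of stable hypersurfaces, which we apply in $M\times\R$, and regularity of min-max varifolds. If $M$ is closed or $n\le5$, then \cite{Pit,SS,GLZ,LZ,GLWZ} supply both.
\end{remark}

As in \cite{MR,Song,GWZ}, we place a competitor in a good sweepout unless a smaller stable hypersurface exists. Since a competitor $V$ may be very singular, we cannot perturb it to a smooth barrier. We instead lower the perimeter on each side of $\spt V$ by a constrained minimization in the style of Pitts. This may stop at a set pressed against $\spt V$, and the main difficulty is the regularity of that set. The key observation is that $\spt V\times\R$ has \emph{strictly} mean convex approximations in $M\times\R$. The cylinder over the limiting set is thus a limit of stable hypersurfaces that do not touch the obstacle. The use of an obstacle and of an extra variable is inspired by Ilmanen \cite{Il96,Il94}. The local minimality in Theorem \ref{thm:main}(2) adapts the argument of \cite{CLS,CGSST} with disjointly supported deformations, and it yields properness.

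Section \ref{sec:prelim} constructs the barriers. Sections \ref{sec:stable} and \ref{sec:minmax} concern stable hypersurfaces and min-max theory. The sweepouts are built in Section \ref{sec:sweep}, and the theorems are proved in Section \ref{sec:proof}. The appendices contain an interpolation lemma and the examples.

\section{Preliminaries}\label{sec:prelim}

We regard $M$ as a domain in a closed manifold $\widetilde M$, and write $M^\circ$ for its interior. Balls are taken in $\widetilde M$. For a set $E\subset M$ of finite perimeter, $\partial E$ is its reduced boundary \emph{in $M^\circ$}, and $P(E)=\Hn(\partial E)$, $P(E;U)=\Hn(\partial E\cap U)$. Sets are identified modulo null sets and converge in $L^1$. A mod 2 cycle in $M^\circ$ \emph{bounds} if it equals $\partial\Omega$ for some $\Omega\subset M$. We write $|\Sigma|$ for the varifold of $\Sigma$, and $\|V\|$ for the weight of $V$.

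Let $V$ be an integral varifold satisfying \eqref{eq:stat}. It is stationary for fields tangent to $\partial M$, so the monotonicity formulas \cite{GJ,LZ} give
\begin{equation}\label{eq:density}
cr^n\le\|V\|(B_r(x))\le C\M(V)r^n\qquad(x\in\spt V,\ 0<r<r_0).
\end{equation}
Hence $K=\spt V$ is rectifiable, $\vol(K)=0$, and $\Hn\llcorner K\le\|V\|$. Fix a field $X_0$ equal to $\nu$ on $\partial M$. Applying \eqref{eq:stat} to $X_0\pm X$ gives
\begin{equation}\label{eq:bfv}
|\delta V(X)|\le\delta V(X_0)\le C\M(V)\qquad\text{if }|X|\le1.
\end{equation}

\subsection{Hypersurfaces and the Morse index}

\begin{definition}\label{def:fbmh}
A \emph{FBMH} is a compact set $\Sigma\subset M$ of finite area, stationary for fields tangent to $\partial M$, with the following structure. It is the closure of a connected smooth embedded minimal hypersurface $\reg\Sigma$, whose boundary $\partial\Sigma$ lies in $\partial M$ and meets it orthogonally. The set $\Sigma\setminus\reg\Sigma$ is closed, has dimension at most $n-7$, and is empty if $n\le6$. The \emph{touching set} is $(\Sigma\cap\partial M)\setminus\overline{\partial\Sigma}$. If it is empty, $\Sigma$ is \emph{properly embedded}.
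\end{definition}

Cutting off near the singular set with the help of \eqref{eq:density} gives $\delta|\Sigma|(X)=\int_{\partial\Sigma}\langle X,\nu\rangle$ for all $X$. The singular set is too small to carry a boundary. Thus $|\Sigma|\in\mathcal V$.

For $\phi\in C_c^\infty(\reg\Sigma)$, with $N$ a local unit normal and $h$ the second fundamental form of $\partial M$, put
\[Q(\phi)=\int_\Sigma\big(|\nabla\phi|^2-(|A|^2+\Ric(N,N))\phi^2\big)-\int_{\partial\Sigma}h(N,N)\phi^2.\]
As in \cite{GWZ}, $\phi$ need not vanish on $\partial\Sigma$ or on the touching set. The \emph{index} of $\Sigma$ is the index of the corresponding form on normal sections. We say that $\Sigma$ has \emph{stable cover} if $Q\ge0$ on functions. For two-sided $\Sigma$ this means index zero. For one-sided $\Sigma$ it means that the two-sided double cover is stable, as one sees by replacing a function $\psi$ on the cover by $(\psi^2+(\psi\circ\iota)^2)^{1/2}$, where $\iota$ is the deck transformation.

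\begin{lemma}\label{lem:sides}
If a FBMH $\Sigma$ bounds $\Omega$ in $M^\circ$, then $\reg\Sigma$ has a continuous unit normal $N$ such that, near each regular point, $\Omega$ is the part of $M$ lying on the side of $-N$.
\end{lemma}

\begin{proof}
Near a regular point that is not a touching point, $\Sigma$ divides $M$ into two connected sides, and exactly one of them lies in $\Omega$. Near a regular touching point, $\Sigma$ is a graph over $\partial M$. The region above the graph is connected, so it lies in $\Omega$ or in $M\setminus\Omega$. Each point of $M^\circ$ below the graph lies in the other set, since the vertical segment through it crosses $\Sigma$ in $M^\circ$. These local choices agree on overlaps.
\end{proof}

Every mod 2 cycle bounds in a small ball. The same proof therefore shows that all FBMHs are two-sided in balls of a fixed small radius.

\subsection{Construction of barriers}\label{ss:barrier}
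A \emph{barrier} is the support $K$ of a nonzero integral varifold $V$ satisfying \eqref{eq:stat}. We write $\mathcal C(K)$ for the family of sets of finite perimeter at positive distance from $K$, including $\emptyset$.

Choose $\hat g=e^{2\varphi}g$ with $\partial_\nu\varphi$ so large that $\partial M$ is strictly convex, and put $w=e^{-n\varphi}$. In Lemma \ref{lem:lap}, Proposition \ref{prop:barrier} and the proof of Proposition \ref{prop:descent}, distances and derivatives refer to $\hat g$, and all integrals carry the weight $w$. This does not change the area of hypersurfaces. Let $d=\dist(\cdot,K)$.

\begin{lemma}\label{lem:lap}
There are $C_0,d_0>0$ such that
\[\int_M\langle\nabla d,\nabla\zeta\rangle\ge-C_0\int_Md\,\zeta\]
for every Lipschitz $\zeta\ge0$ with compact support in $\{0<d<d_0\}$. The function $\zeta$ need not vanish on $\partial M$.
\end{lemma}

\begin{proof}
For an $n$-plane $S$, put $\mathcal L_S\psi=\tr_S\nabla^2\psi+\langle\nabla\log w,\nabla\psi\rangle$. We first check a maximum principle (cf.\ \cite{Wh10}). Let $\psi$ be smooth, let $\psi|_K$ have a local minimum at $y$, and let $\nabla\psi(y)\ne0$. If $y\in\partial M$, assume $\partial_\nu\psi(y)>0$. Then
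\begin{equation}\label{eq:mp}
\mathcal L_T\psi(y)\ge0,\qquad T=\nabla\psi(y)^\perp.
\end{equation}
Suppose not. We may assume that $\psi(y)=0$ and, after adding a quartic term, that the minimum is strict. Replacing $\psi$ by $\psi-\Lambda\psi^2$ with $\Lambda$ large, we get $\mathcal L_S\psi<0$ near $y$ for all $S$. Let $\beta\ge0$ be nonincreasing, with $\beta(0)>0$ and $\beta=0$ on $[\eps,\infty)$. For small $\eps$, the field $X=\beta(\psi)\nabla\psi$ can be cut off outside a neighborhood of $y$ without changing it near $K$ in that neighborhood. It satisfies $\langle X,\nu\rangle\ge0$, but
\[\delta V(X)=\int\big(\beta(\psi)\mathcal L_S\psi+\beta'(\psi)|\nabla^S\psi|^2\big)\,dV<0.\]
This contradicts \eqref{eq:stat}.

By strict convexity, a short geodesic between two points of $M$ stays in $M$, and it is transverse to $\partial M$ at any endpoint lying on $\partial M$. The function $d$ is locally semiconcave on $\widetilde M\setminus K$. Let $x\in M^\circ$ be a point where it is twice differentiable, with $r=d(x)$ small and positive. Let $\gamma$ be the unit speed geodesic to $x$ from a nearest point $y\in K$, and let $\mathsf P$ be parallel transport along $\gamma$.

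Choose a smooth $\chi\le d$ near $x$ with $\chi(x)=r$ and $\nabla^2\chi(x)=\nabla^2d(x)-\eps\hat g$. Define $\Phi(\exp_yv)=\exp_x(\mathsf Pv)$ and
\[\psi(y')=\dist(y',\Phi(y'))-\chi(\Phi(y')).\]
Then $\psi\ge0$ on $K$ near $y$, $\psi(y)=0$, and $\nabla\psi(y)=-\gamma'(0)$. So \eqref{eq:mp} applies. The second variation of length along parallel fields gives $\tr_T\nabla^2\psi(y)\le Cr-\tr_{\mathsf PT}\nabla^2\chi(x)$. Also $\nabla^2d(\gamma',\gamma')=0$ at $x$, and $\langle\nabla\log w,\gamma'\rangle$ varies by at most $Cr$ along $\gamma$. Letting $\eps\to0$, we obtain
\[\Delta d+\langle\nabla\log w,\nabla d\rangle\le C_0d\]
almost everywhere in $M^\circ\cap\{0<d<d_0\}$. By semiconcavity this also holds in the sense of distributions.

Let $\rho=\dist(\cdot,\partial M)$, and test with $\zeta\min(\rho/\tau,1)$. The extra term is $\tau^{-1}\int_{\{\rho<\tau\}}\zeta\langle\nabla d,\nabla\rho\rangle$. Any limit of $\nabla d$ at a point of $\partial M\cap\spt\zeta$ is the final velocity of a geodesic in $M$, so its product with $\nabla\rho=-\nu$ is nonpositive. Hence the extra term has nonpositive upper limit as $\tau\to0$.
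\end{proof}

The level sets of $d$ need not be mean convex. One more variable removes the error. Give $M\times\R$ the metric $\hat g+dz^2$ and the weight $w$. The resulting area of hypersurfaces is that of the smooth metric $w^{2/(n+1)}(\hat g+dz^2)$. Put $\lambda=2\sqrt{C_0}$, decrease $d_0$ so that $\lambda d_0\le1$, and set
\[u(x,z)=d(x)e^{-\lambda z}.\]

\begin{proposition}\label{prop:barrier}
Let $I$ be a bounded open interval and let $F\subset M\times I$ have finite perimeter. Suppose that $F\cap\{u<s_0\}$ has compact closure in $\{0<d<d_0\}\times I$. Then, for almost every $s\in(0,s_0)$,
\[P(F\cap\{u>s\})\le P(F)-\frac{C_0}2\int_{F\cap\{u<s\}}d,\]
where perimeters are taken in $M^\circ\times I$.
\end{proposition}

\begin{proof}
We have $Y:=\nabla u/|\nabla u|=b(d)(\nabla d-\lambda d\,\partial_z)$, where $b(t)=(1+\lambda^2t^2)^{-1/2}$. Let $\zeta\ge0$ be Lipschitz with compact support in $\{0<d<d_0\}\times I$. Since $Y$ does not depend on $z$, its vertical part contributes nothing to the next integral. Lemma \ref{lem:lap} gives
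\[\int\langle Y,\nabla\zeta\rangle=\int\big(\langle\nabla d,\nabla(b\zeta)\rangle-b'\zeta\big)\ge\int bd\,(\lambda^2b^2-C_0)\zeta\ge\frac{C_0}2\int d\,\zeta.\]
Take $\zeta=f\beta(u)$. Here $\beta\ge0$ is a nonincreasing cutoff vanishing near $[s_0,\infty)$, and $f\ge0$ approximates $\chi_F$ strictly in $BV$, with support near $\overline F$. In the limit,
\[\int_F|\beta'(u)||\nabla u|\le\int_{\partial F}\beta(u)-\frac{C_0}2\int_Fd\,\beta(u).\]
Let $\beta$ tend to $\chi_{(-\infty,s)}$. By the coarea formula, for almost every $s$ the area of $F\cap\{u=s\}$ is at most $P(F;\{u<s\})-\frac{C_0}2\int_{F\cap\{u<s\}}d$. Adding $P(F;\{u>s\})$ proves the claim.
\end{proof}

The mod 2 condition enters through the next lemma, in which we return to the metric $g$.

\begin{lemma}\label{lem:cut}
Let $V\in\mathcal V$, $K=\spt V$, and suppose $[V]=\partial\Omega$ in $M^\circ$. Let $E\subset\Omega$ have finite perimeter and lie in a closed set $Z$. Then there are $E_j\in\mathcal C(K)$ with $E_j\to E$ and
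\[\limsup_jP(E_j)\le P(E;M\setminus K)+\|V\|(Z).\]
In particular, for $E=\Omega$ the upper limit is at most $\M(V)$.
\end{lemma}

\begin{proof}
Let $r=\dist_g(\cdot,K)$ on $\widetilde M$. Restrict the measure $s^{-1}\vol\llcorner\{r<s\}$ to $\Omega$, $M\setminus\Omega$ and $\widetilde M\setminus M$, obtaining $\mu_s^1,\mu_s^2,\mu_s^3$.

A compact rectifiable set with the lower bound in \eqref{eq:density} has Minkowski content equal to its Hausdorff measure \cite[Theorem 2.104]{AFP}. Apply this to compact pieces of $K$ in almost isometric charts. We find that, along a sequence $s\to0$, $\mu_s^i\to\mu^i$ with
\[\mu^1+\mu^2+\mu^3\le2\Hn\llcorner K.\]
The functions $\chi_{M\setminus\Omega}\min(r/s,1)$ are locally Lipschitz in $M^\circ$, have total variation measure $\mu_s^2$, and converge to $\chi_{M\setminus\Omega}$. Hence $\mu^2\ge\Hn\llcorner\partial\Omega$. The outward normal segments over $K\cap\partial M$ give $\mu^3\ge\Hn\llcorner(K\cap\partial M)$. At almost every point of $K\cap M^\circ$ outside $\partial\Omega$, the multiplicity of $V$ is even, hence at least two. Therefore $\mu^1\le\|V\|$.

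By the coarea formula, the average over $t\in(0,s)$ of $P(E\cap\{r>t\})$ is at most $P(E;M\setminus K)+\mu_s^1(Z)$. Since $Z$ is closed, $\limsup\mu_s^1(Z)\le\|V\|(Z)$. Take $E_j=E\cap\{r>t_j\}$ for suitable $t_j\to0$.
\end{proof}

\section{Stable free boundary minimal hypersurfaces}\label{sec:stable}

The two results quoted below are local and hold in any Riemannian manifold with boundary. In them, hypersurfaces have the local structure of Definition \ref{def:fbmh}, with singular set of codimension at least seven, but they may be disconnected or noncompact.

\begin{theorem}[{\cite[Theorem 1.1 and the remarks after it]{BLPS}}; \cite{SS} in the interior]\label{thm:compact}
A sequence of two-sided stable free boundary minimal hypersurfaces with locally bounded area has a subsequence converging, as varifolds, to a locally finite sum $\sum m_i|\Gamma_i|$ of free boundary minimal hypersurfaces. Away from the singular set of the limit, the convergence is smooth and graphical, with multiplicity. Each $\Gamma_i$ has stable cover, and $m_i$ is even if $\Gamma_i$ is one-sided.
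\end{theorem}

\begin{theorem}[{\cite[\S37]{Sim}, \cite{Gru}}]\label{thm:reg}
If $\Omega$ minimizes relative perimeter in a relatively open set $U$, then $\Sigma=\overline{\partial\Omega}$ is a stable free boundary minimal hypersurface in $U$. Both $\Omega$ and $M\setminus\Omega$ have positive lower volume density at each point of $\Sigma\cap U$.
\end{theorem}

Such a $\Sigma$ has no touching point in $U$. Near a touching point $p$ it would be stationary in $\widetilde M$. Its tangent cones at $p$ would then be stationary cones in a half-space, hence contained in $T_p\partial M$ \cite[\S36]{Sim}. Along a sequence of scales, one of $\Omega$ and $M\setminus\Omega$ would have density zero at $p$.

Define
\[\AS=\inf\{a(\Gamma):\Gamma\text{ is a FBMH with stable cover}\},\]
with $\inf\emptyset=\infty$. Clearly $\A_0\le\A_1\le\AS$.

\begin{proposition}\label{prop:AS}
If $\AS$ is finite, it is realized.
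\end{proposition}

\begin{proof}
Let $\Gamma_k$ be a minimizing sequence. It is two-sided and stable in small balls, so Theorem \ref{thm:compact} gives a limit, which is nonzero by \eqref{eq:density}. Let $\Gamma$ be a component of the limit. Pulling test functions back to the sheets shows that $\Gamma$ has stable cover. If $\Gamma$ is one-sided, then either the $\Gamma_k$ are one-sided along a subsequence or its multiplicity is even. In all cases $a(\Gamma)\le\lim a(\Gamma_k)$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $T$ be a rectifiable $n$-cycle of finite mass in $M^\circ$, with coefficients in $\Z_2$, or in $\Z$ if $M$ is oriented. Suppose that $T$ does not bound mod $2$. Then its relative homology class contains a mass minimizer. Every minimizer is a nonzero sum of stable properly embedded FBMHs, which are two-sided in the case of $\Z$.
\end{lemma}

\begin{proof}
Minimize $\M(T+\partial R)$ over top-dimensional chains $R$, using compactness in $BV$ modulo constants. The minimizer is nonzero because $T$ does not bound. Locally it is the boundary of a perimeter minimizing set, or, over $\Z$, a sum of boundaries of nested ones. Theorem \ref{thm:reg} and the maximum principle give the regularity and properness. Over $\Z$, the current orients each component.
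\end{proof}

\section{Min-max theory}\label{sec:minmax}

\subsection{Chains and the width}

\begin{definition}
A \emph{$\delta$-chain} is a finite sequence of sets $E_0,\dots,E_k\subset M$ in which consecutive sets are nested and
\[\vol(E_i\triangle E_{i+1})+P(E_i\triangle E_{i+1})\le\delta.\]
Its \emph{level} is $\max_iP(E_i)$. The \emph{width} $W$ is the limit, as $\delta\to0$, of the infimum of the levels of $\delta$-chains from $\emptyset$ to $M$.
\end{definition}

Reversing a chain or taking complements preserves its level. The following is a form of the interpolation lemmas in \cite{Pit,CLS}. We prove it in Appendix \ref{app:interp}.

\begin{lemma}\label{lem:interp}
For each $\delta>0$ there is $\eps>0$ such that any two sets with $\vol(E\triangle F)\le\eps$ are joined by a $\delta$-chain of level at most $\max\{P(E),P(F)\}+\delta$.
\end{lemma}

Consequently, an $L^1$-continuous path with perimeter at most $L$ can be replaced by a $\delta$-chain of level at most $L+\delta$, for every $\delta>0$.

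\subsection{The min-max theorem}
Let the coefficients be $\Z_2$, or $\Z$ if $M$ is oriented. Let $\Pi$ be the homotopy class of loops of relative cycles corresponding to the fundamental class, and let $\mathbf L(\Pi)>0$ be its min-max value.

\begin{theorem}\label{thm:minmax}
Every minimizing sequence of mass continuous loops in $\Pi$ has a sequence of slices converging to a varifold $V$ of mass $\mathbf L(\Pi)$ that is stationary with free boundary and almost minimizing in small annuli. Such a $V$ is a finite sum of FBMHs with positive integer multiplicities.
\end{theorem}

The first assertion does not depend on the dimension; see \cite[\S4]{LZ} and \cite[\S4]{GLWZ}. The second is \cite[Theorem 5.2]{LZ} for $n\le6$. Its extension to all $n$ is the min-max result of \cite{BLPS}. For closed manifolds see \cite{Pit,SS}.

For small $\delta$, the boundaries in a $\delta$-chain from $\emptyset$ to $M$ extend to a mass continuous loop in $\Pi$, each slice of which is within mass $C\delta$ of one of these boundaries \cite[Theorem 4.14]{LZ}. Hence $\mathbf L(\Pi)\le W$. Equality holds if no FBMH has area less than $W$. This gives the form of Theorem \ref{thm:minmax} that we use.

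\begin{corollary}\label{cor:minmax}
We have $\A_0\le W$. Suppose that $\delta_j\to0$ and that there are $\delta_j$-chains from $\emptyset$ to $M$ whose levels have upper limit at most $\A_0$. Then, along a subsequence, there are members $G_j$ of these chains such that $|\partial G_j|$ converges to a sum of FBMHs of total mass $\A_0$.
\end{corollary}

The next lemma is needed only for Theorem \ref{thm:weighted}. It is Zhou's parity argument \cite[\S6]{Zh15}, \cite[Appendix B]{Wang}, supplemented to allow for a touching set.

\begin{lemma}\label{lem:parity}
If $M$ is orientable, some FBMH $\Gamma$ satisfies $a(\Gamma)\le W$.
\end{lemma}

\begin{proof}
Take $V=\sum m_i|\Sigma_i|$ from Theorem \ref{thm:minmax}, with coefficients in $\Z$. If $\sum m_i\ge2$, the component of least area has the required property. So we may assume that $V=|\Sigma|$ with $\Sigma$ one-sided.

Let $\Sigma'$ be a component of $\reg\Sigma\cap M^\circ$. Choose a small ball $B\Subset M^\circ$, centered on $\Sigma'$ and contained in an annulus where $V$ is almost minimizing. By \cite[\S5]{LZ}, $V$ has a replacement $V^*$ in $\overline B$. It is stationary with free boundary, equals $V$ outside $\overline B$, and is the varifold limit of relative integral cycles $T_i$ that are locally minimizing in $B$.

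Near $\overline B$, the disc $\Sigma'$ is a leaf of a minimal foliation. The maximum principle and the constancy theorem give $V^*=V$. By Allard's theorem, the $T_i$ converge smoothly with multiplicity one in $B$. Their limit as currents in $M^\circ$ is therefore a cycle supported in $\Sigma$ that does not vanish on $\Sigma'$. By the constancy theorem, $\Sigma'$ is orientable.

Thus $\Sigma\cap M^\circ$ carries an integral cycle of multiplicity one. By Lemma \ref{lem:sides}, it does not bound mod 2. Lemma \ref{lem:hom} gives a two-sided $\Gamma$ with $\area(\Gamma)\le\area(\Sigma)\le W$.
\end{proof}

\section{\texorpdfstring{Sweepouts below $\AS$}{Sweepouts below AS}}\label{sec:sweep}

\subsection{Construction of stable minimal hypersurfaces}

\begin{proposition}\label{prop:descent}
Let $K$ be a barrier, and let $E_j\in\mathcal C(K)$ satisfy $\limsup P(E_j)\le L<\infty$. After passing to a subsequence, there are $\delta_j\to0$ and $\delta_j$-chains of level at most $L+\delta_j$ from $E_j$ to sets $E_j^*\in\mathcal C(K)$ such that one of the following holds.
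\begin{enumerate}
\item[(a)] $E_j^*=\emptyset$ for all $j$.
\item[(b)] $\Hn\llcorner\partial E_j^*\to\|V^*\|$, where $V^*=\sum m_i|\Gamma_i|$ is a nonzero finite sum of FBMHs and $\AS\le\M(V^*)\le L$.
\end{enumerate}
In particular, (a) holds if $L<\AS$.
\end{proposition}

\begin{proof}
We use the conventions of \S\ref{ss:barrier}. The weighted volume is comparable to the original one.

\emph{Step 1: descent by small steps.} Let $\eps_j$ be given by Lemma \ref{lem:interp} for $\delta=1/j$. Consider the sets that can be reached from $E_j$ by a finite sequence in $\mathcal C(K)$, with perimeters at most $P(E_j)$, in which consecutive sets differ by volume at most $\eps_j$. Let $p_j$ be the infimum of their perimeters. We may assume $p_j\to p\le L$.

Put $\ell_j=2j+2$, and choose $\eta_j>0$ so small that
\begin{equation}\label{eq:eta}
\ell_j\eta_j\le1/j,\qquad 2\ell_j^2\eta_j(p_j+\eta_j)\le(\eps_j/2)^2.
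\end{equation}
Choose a reachable set $A_j$ with $P(A_j)\le p_j+\eta_j$. By the definition of $p_j$,
\begin{equation}\label{eq:trap}
P(E)\ge p_j\quad\text{if }E\in\mathcal C(K)\text{ and }\vol(E\triangle A_j)\le\eps_j.
\end{equation}

\emph{Step 2: minimization in the product.} Let $I_j=(-j-1,j+1)$. Choose $t_j>0$ so small that $r_j=2t_je^{\lambda(j+1)}$ satisfies
\[r_j<\min\{d_0,\dist(A_j,K)\},\qquad\vol\{d\le r_j\}\le\eps_j/2.\]
For $F\subset M\times I_j$, write $F^z\subset M$ for its slice at height $z$. Minimize perimeter in $M^\circ\times I_j$ among the sets $F$ such that
\[F\subset\{u\ge t_j\},\qquad F^z=A_j\ \text{ for }|z|>j,\qquad\vol(F^z\triangle A_j)\le\eps_j\ \text{ for a.e. }z.\]
These conditions are closed in $L^1$, and $A_j\times I_j$ satisfies them. So a minimizer $F_j$ exists. Let $\mu_j$ be its perimeter measure, and let $(N',N_z)$ be its unit normal, split into horizontal and vertical parts.

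Almost every slice satisfies \eqref{eq:trap}. Hence
\[\ell_jp_j\le\int_{I_j}P(F_j^z)\,dz=\int|N'|\,d\mu_j\le\mu_j(M\times I_j)\le\ell_j(p_j+\eta_j).\]
Since $N_z^2\le2(1-|N'|)$, it follows from \eqref{eq:eta} and the Cauchy--Schwarz inequality that
\begin{equation}\label{eq:vertical}
\int N_z^2\,d\mu_j\le\frac2j,\qquad\int|N_z|\,d\mu_j\le\frac{\eps_j}2.
\end{equation}
For every interval $J\subset I_j$ we also obtain
\begin{equation}\label{eq:slab}
p_j|J|\le\int_JP(F_j^z)\,dz\le\mu_j(M\times J)\le p_j|J|+1/j.
\end{equation}

\emph{Step 3: the constraints are inactive.} For any set equal to $A_j$ near the ends of $I_j$, the volume of $F^z\triangle A_j$ is at most the total variation of $\chi_F$ in the direction $z$. Thus $\vol(F_j^z\triangle A_j)\le\eps_j/2$ by \eqref{eq:vertical}.

For almost every $s\in(t_j,2t_j)$, the set $F_j\cap\{u>s\}$ is admissible, by the choice of $t_j$. Moreover, $F_j\cap\{u<2t_j\}$ lies in $\{|z|\le j\}$ and in a compact part of $\{0<d<d_0\}$. Proposition \ref{prop:barrier} and minimality force $F_j\cap\{u<s\}$ to be null. Hence $F_j\subset\{u\ge2t_j\}$.

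It follows that every modification of $F_j$ in a sufficiently small ball of $M\times(-j,j)$ meeting $\overline{F_j}$ is admissible. So is the image of $F_j$ under the short-time flow of a field that is compactly supported in $M\times(-j,j)$ and tangent to $\partial M\times\R$, because the vertical variation is continuous along the flow. By Theorem \ref{thm:reg}, $\overline{\partial F_j}$ is a two-sided, stable, properly embedded free boundary minimal hypersurface in $M\times(-j,j)$.

\emph{Step 4: the limit.} Suppose $p=0$. By \eqref{eq:slab} and the lower density bound, $\partial F_j$ misses $M\times(-1,1)$ for large $j$. Since $F_j$ avoids a neighborhood of $K\times(-1,1)$, it is empty in that slab. Thus $\vol(A_j)\le\eps_j$, and we take $E_j^*=\emptyset$.

Suppose $p>0$. By \eqref{eq:slab} and Theorem \ref{thm:compact}, a subsequence of $|\partial F_j|$ converges in $M\times\R$ to a varifold $\mathbf V$ as described in that theorem, with mass $p$ per unit height. By \eqref{eq:vertical}, $\partial_z$ lies in almost every tangent plane of $\mathbf V$. Testing stationarity with $\zeta\partial_z$ gives $\int\partial_z\zeta\,d\|\mathbf V\|=0$ for all test functions $\zeta$. Hence $\mathbf V=V^*\times\R$, with $\M(V^*)=p$.

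The singular set of $\mathbf V$ is a cylinder of dimension at most $n-6$. So that of $V^*$ has dimension at most $n-7$, and is empty if $n\le6$. Each component of the regular part of $V^*$ is stationary by the cutoff argument, and by \eqref{eq:density} there are finitely many. Thus $V^*=\sum m_i|\Gamma_i|$ is a sum of FBMHs, and $m_i$ is even if $\Gamma_i$ is one-sided. Test the stability of $\Gamma_i\times\R$ with $\phi(x)\chi(z/R)$ and let $R\to\infty$. This shows that $\Gamma_i$ has stable cover. Therefore $\AS\le p$.

By \eqref{eq:slab}, we can choose $z_j\in(0,1)$ such that $E_j^*=F_j^{z_j}$ lies in $\mathcal C(K)$, is within volume $\eps_j$ of $A_j$, and has $P(E_j^*)\le p_j+1/j$. By smooth convergence on the regular part, every weak limit of $\Hn\llcorner\partial E_j^*$ is at least $\|V^*\|$. Its mass is at most $p$, so it equals $\|V^*\|$.

In both cases, Lemma \ref{lem:interp} turns the steps from $E_j$ to $A_j$, and the last step to $E_j^*$, into the required chain.
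\end{proof}

\subsection{Construction of sweepouts}

\begin{proposition}\label{prop:unstable}
Let $\Sigma$ be a FBMH that does not have stable cover, and suppose $a(\Sigma)\le\AS$.
\begin{enumerate}
\item If $\Sigma$ bounds, then $W\le\area(\Sigma)$. If equality holds, then $\Sigma$ has index one, is area minimizing near each of its points, and is properly embedded.
\item If $\Sigma$ is one-sided, then $W<2\area(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E\sim F$ if there is $L<a(\Sigma)$ such that, for every $\delta>0$, the sets $E$ and $F$ are joined by a $\delta$-chain of level at most $L$. This relation is transitive, and $\emptyset\sim M$ implies $W<a(\Sigma)$. By Lemma \ref{lem:interp} and Proposition \ref{prop:descent},
\begin{equation}\label{eq:down}
E\sim\emptyset\quad\text{if }E_j\to E,\ E_j\in\mathcal C(\Sigma),\ \limsup P(E_j)<a(\Sigma).
\end{equation}

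There is $\phi\in C_c^\infty(\reg\Sigma)$ with $Q(\phi)<0$. Approximating $|\phi|$, we may take $\phi\ge0$. Since points have zero capacity for $n\ge2$, we may also require $\phi$ to vanish near any given point.

Let $D\Subset\reg\Sigma$ be open and contain the supports under consideration. Extend the unit normal of $D$, defined up to sign if necessary, to a field in $\widetilde M$ that is tangent to $\partial M$ near $\partial\Sigma$. Its flow gives coordinates $(x,\tau)$ on a thin tube that meets $\Sigma$ only in $\{\tau=0\}$.

(1) Let $\Sigma$ bound $\Omega$. By Lemma \ref{lem:sides}, we may assume that $\Omega$ is $M\cap\{\tau<0\}$ in the tube. For small $\psi\in C_c^\infty(D)$, let $\Omega_\psi$ equal $M\cap\{\tau<\psi(x)\}$ in the tube and $\Omega$ elsewhere. Let $\Sigma_\psi$ be obtained from $\Sigma$ by replacing $D$ with the graph of $\psi$. This graph may leave $M$, but in any case
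\begin{equation}\label{eq:second}
P(\Omega_{s\psi})\le\area(\Sigma_{s\psi})=\area(\Sigma)+\tfrac12s^2Q(\psi)+o(s^2),
\end{equation}
uniformly for $\psi$ in bounded sets of a finite-dimensional space.

Let $\phi\ge0$, $Q(\phi)<0$, and let $s>0$ be small. Apply Lemma \ref{lem:cut} to $E=\Omega_{-s\phi}\subset\Omega$. The closure of $E$ meets $\Sigma$ only in $\{\phi=0\}$, and $P(E;M\setminus\Sigma)$ is at most the area of the graph over $\{\phi>0\}$. So the bound in that lemma is at most $\area(\Sigma_{-s\phi})<\area(\Sigma)$. The same argument applies to $M\setminus\Omega_{s\phi}$. By \eqref{eq:down},
\begin{equation}\label{eq:ends}
\Omega_{-s\phi}\sim\emptyset,\qquad\Omega_{s\phi}\sim M.
\end{equation}
The path $\Omega_{t\phi}$, $|t|\le s$, now gives $W\le\area(\Sigma)$.

Assume that equality holds. Then \eqref{eq:ends} shows that
\begin{equation}\label{eq:no}
\Omega_{-s\phi}\not\sim\Omega_{s\phi}.
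\end{equation}

Suppose that the index is at least two. For a suitable $D$, the form $Q$ has two negative eigenvalues on the $H^1$ closure of $C_c^\infty(D)$, and a first eigenfunction can be chosen nonnegative. By approximation, there are $\phi\ge0$ and $\phi'$ in $C_c^\infty(D)$ spanning a plane on which $Q$ is negative definite. By \eqref{eq:second}, the path
\[\Omega_{s(\phi\cos\theta+\phi'\sin\theta)},\qquad0\le\theta\le\pi,\]
contradicts \eqref{eq:no} for small $s$. So the index is one.

Next fix $q\in\Sigma$ and choose $\phi$ vanishing near $q$. Fix $s$ so that $\area(\Sigma_{t\phi})\le\area(\Sigma)$ for $|t|\le s$, and
\[\gamma:=\area(\Sigma)-\max_\pm\area(\Sigma_{\pm s\phi})>0.\]
Let $B=B_r(q)$ be disjoint from the region swept by these graphs, and so small that all concentric spheres in $\overline B$ have area less than $\gamma/2$. We claim that
\begin{equation}\label{eq:locmin}
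P(F;B)\ge\area(\Sigma\cap B)\qquad\text{whenever }F\triangle\Omega\Subset B.
\end{equation}
Suppose that this fails for some $F$. Let $F_t$ equal $F$ in $B$ and $\Omega_{t\phi}$ outside $B$. Then $\sup_{|t|\le s}P(F_t)<\area(\Sigma)$, so $F_{-s}\sim F_s$. Removing a growing concentric ball joins each of $\Omega_{s\phi}$ and $F_s$ to $\Omega_{s\phi}\setminus B$, with perimeter at most $\area(\Sigma)-\gamma/2$. Hence $\Omega_{s\phi}\sim F_s$, and likewise $\Omega_{-s\phi}\sim F_{-s}$. This contradicts \eqref{eq:no}.

Taking $F=\Omega$ in \eqref{eq:locmin} gives $\Hn(\Sigma\cap\partial M\cap B)=0$. Thus $\Sigma=\overline{\partial\Omega}$ in $B$, and $\Omega$ minimizes perimeter there. As observed after Theorem \ref{thm:reg}, $q$ is not a touching point.

(2) Choose $\phi\ge0$ with $Q(\phi)<0$ that vanishes on an open set, and put $E_t=M\setminus\{|\tau|<t\phi(x)\}$. The two-valued graph $\tau=\pm t\phi$ over all of $\Sigma$ has area
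\[2\area(\Sigma)+t^2Q(\phi)+o(t^2).\]
Only its part over $\{\phi>0\}$ contributes to $P(E_t)$. So for small $s$,
\[P(E_t)\le2\area(\Sigma)-2\Hn(\Sigma\cap\{\phi=0\})\qquad(0\le t\le s),\]
and $M=E_0\sim E_s$. Apply Lemma \ref{lem:cut} with $V=2|\Sigma|$, $\Omega=M$ and $E=E_s$. The bound there is at most the area of the whole two-valued graph, which is less than $2\area(\Sigma)$. By \eqref{eq:down}, $E_s\sim\emptyset$. Hence $W<2\area(\Sigma)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} The class $\mathcal V$ is nonempty by Theorem \ref{thm:minmax}, and $\A_0>0$ by \eqref{eq:density}. By \eqref{eq:bfv} and Allard's compactness theorem, a minimizing sequence subconverges to an integral varifold of mass $\A_0$ satisfying \eqref{eq:stat}. White's theorem \cite[Theorem 3.3]{Wh09} states that, under convergence of integral varifolds with locally bounded first variation, the mod 2 chains converge to the chain of the limit provided their boundaries converge. Applied in $M^\circ$, it shows that the limit belongs to $\mathcal V$.

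Let $V$ be any minimizer and $K=\spt V$. If $K$ contains a FBMH $\Sigma$, then
\[\A_0\le\area(\Sigma)\le\Hn(K)\le\M(V)=\A_0,\]
so $V=|\Sigma|$. We now find such a $\Sigma$.

\emph{Case 1: $[V]$ does not bound in $M^\circ$.} Let $T=[V]\llcorner M^\circ$, and let $T'$ be the minimizer given by Lemma \ref{lem:hom}. Then $\A_0\le\M(T')\le\M(T)\le\M(V)=\A_0$. So $V=|T|$, and $T$ is itself a minimizer in its class. Lemma \ref{lem:hom} shows that $V=|\Sigma|$ with $\Sigma$ stable and properly embedded. Together with Lemma \ref{lem:sides}, this gives (3).

\emph{Case 2: $[V]=\partial\Omega$ in $M^\circ$.} Suppose that $K$ contains no FBMH. We use a second metric to force the min-max varifold onto $K$. Choose a smooth $f\ge0$ with zero set exactly $K$, and put $g'=e^{2f}g$. The two metrics agree to first order along $K$. So $V$ satisfies \eqref{eq:stat} for $g'$ and has the same mass, and $K$ contains no FBMH of $g'$ either. Write $P'\ge P$ for the perimeter in $g'$.

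Lemma \ref{lem:cut} gives $\Omega_j\in\mathcal C(K)$ with $\Omega_j\to\Omega$ and $\limsup P'(\Omega_j)\le\A_0$. Apply Proposition \ref{prop:descent} in the metric $g'$, with $L=\A_0$. If alternative (b) occurs, then $V^*$ is not supported in $K$. Therefore
\[\lim P(E_j^*)=\int e^{-nf}\,d\|V^*\|_{g'}<\A_0\le\AS.\]
A second application of the proposition, now in the metric $g$, joins $E_j^*$ to $\emptyset$ at levels bounded away from $\A_0$.

In either alternative we obtain $L_0<\A_0$, $\delta_j\to0$, and $\delta_j$-chains from $\emptyset$ to $\Omega_j$ whose members $G$ all satisfy
\begin{equation}\label{eq:alt}
P'(G)\le\A_0+\delta_j\qquad\text{or}\qquad P(G)\le L_0.
\end{equation}
The same argument applies to $M\setminus\Omega$. Taking complements gives sets $\Omega_j^+\to\Omega$, with $\limsup P'(\Omega_j^+)\le\A_0$, that are joined to $M$ by chains satisfying \eqref{eq:alt}. Since $\vol(\Omega_j\triangle\Omega_j^+)\to0$, Lemma \ref{lem:interp} in the metric $g'$ joins $\Omega_j$ to $\Omega_j^+$. After adjusting $L_0$ and $\delta_j$, we have $\delta_j$-chains from $\emptyset$ to $M$ that satisfy \eqref{eq:alt} throughout.

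By Corollary \ref{cor:minmax}, there are members $G_j$ such that $|\partial G_j|$ converges to a sum $V'$ of FBMHs of mass $\A_0$. For large $j$ they satisfy the first inequality in \eqref{eq:alt}. Hence
\[\int e^{nf}\,d\|V'\|\le\A_0=\M(V'),\]
and $V'$ is supported in $K$. This is a contradiction. Therefore $V=|\Sigma|$ for a FBMH $\Sigma$.

\emph{The unstable case.} Suppose that $\Sigma$ is unstable. By Case 1 it bounds, so it is two-sided by Lemma \ref{lem:sides}. We have $a(\Sigma)=\A_0\le\min\{\AS,W\}$. Proposition \ref{prop:unstable}(1) gives $W=\area(\Sigma)$, and with it (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Since $M$ is orientable, a FBMH is two-sided exactly when it is orientable. Let $\Sigma$ be a FBMH without stable cover such that $a(\Sigma)\le\AS$.

If $\Sigma$ is orientable, it bounds. Otherwise Lemma \ref{lem:hom} gives a minimizer $T'$ in its integral class, and
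\[\AS\le\M(T')\le\area(\Sigma\cap M^\circ)\le\area(\Sigma)\le\AS.\]
Then $\Sigma$ would itself be a minimizer, and hence stable. Proposition \ref{prop:unstable} now shows that $W\le a(\Sigma)$, with strict inequality if $\Sigma$ is non-orientable.

Thus every FBMH satisfies $a(\Sigma)\ge\min\{\AS,W\}$. By Proposition \ref{prop:AS} and Lemma \ref{lem:parity},
\[\A_1=\min\{\AS,W\},\]
and this value is realized. If $a(\Sigma)=\A_1$ and $\Sigma$ does not have stable cover, then the preceding paragraph shows that $\Sigma$ is orientable, bounds, and has area $W$. The remaining properties follow from Proposition \ref{prop:unstable}(1).
\end{proof}

\appendix

\section{Interpolation}\label{app:interp}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
Fix a small $r>0$ and cover $M$ by balls $B_r(x_i)$, $1\le i\le k$. By the coarea formula, we can choose $r_i\in(r,2r)$ so that the boundary of $B_i=B_{r_i}(x_i)$ carries no perimeter of $E$ or $F$, and so that the traces of $E$ and $F$ on it differ on a set of area at most $2\eps/r$. Let $U_i=(M\cap B_i)\setminus\bigcup_{l<i}B_l$.

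Change $E$ into $F$ on one cell at a time. Treat first the cells with $P(F;U_i)\le P(E;U_i)$, and then the others. Every intermediate set has perimeter at most
\[\max\{P(E),P(F)\}+2k\eps/r.\]

Two consecutive sets $G,G'$ agree outside some $B_i$. Pass from $G$ to $G\setminus B_i=G'\setminus B_i$ through the sets $G\setminus B_s(x_i)$, and then to $G'$ by the reverse procedure. This raises the perimeter by at most $Cr^n$. Choose finitely many radii so that each open annulus between consecutive radii carries at most $r^n$ of the perimeter of $G$ and of $G'$. Consecutive sets are then nested, and their difference has volume and perimeter at most $Cr^n$. Choose $r$ with $2Cr^n\le\delta$, and then $\eps$ with $2k\eps/r\le\delta/2$.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(1) Let $\Z_3$ act on $S^3\subset\mathbb C^2$ by multiplication by cube roots of unity. The invariant set $\{(z_1,z_2):z_2^3\in[0,\infty)\}$ consists of three great hemispheres meeting at equal angles. It descends to a stationary integral varifold of mass $2\pi$ in $L(3,1)$.

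By Theorem \ref{thm:main}, $\A_0$ is the area of a closed embedded minimal surface. Its preimage in $S^3$ is connected, by Frankel's theorem. The preimage is not a sphere, because $\Z_3$ acts freely on it. By \cite[Theorem B]{MN}, it has area at least $2\pi^2$. Hence $\A_0\ge2\pi^2/3>2\pi$.

(2) Choose a smooth function $f$ on $\R$ that equals $1$ on $(-\infty,0]$, is strictly increasing on $[0,\infty)$, equals $t$ for $t\ge2$, and has critical points $t_k\downarrow0$. Let $v\le0$ be a smooth function on $S^n$ with nonempty zero set. For large $R$, put
\[M=\{(x,t)\in S^n\times\R:v(x)\le t\le R\},\qquad g=dt^2+f(t)^2g_{S^n}.\]
The slice $\Sigma_0=\{t=0\}$ is a stable FBMH that touches $\partial M$ along $\{v=0\}$. Let $\Sigma$ be a minimizer for $\A_0$, so that $\area(\Sigma)\le\area(S^n)$, and let $t_*=\max_\Sigma t$.

If $t_*=R$, then \eqref{eq:density}, rescaled to the Euclidean shell $\{R/2\le t\le R\}$, gives $\area(\Sigma)\ge cR^n$. This is impossible for large $R$. If $0<t_*<R$, then $\Sigma$ touches the mean convex slice $\{t=t_*\}$ from inside. By the strong maximum principle \cite{Wh10}, it contains that slice, whose area exceeds $\area(S^n)$. Hence $t_*\le0$.

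In $\{t\le0\}$ the field $\partial_t$ is parallel, and $\langle\partial_t,\nu\rangle<0$ on $\partial M$. The identity $0=\delta|\Sigma|(\partial_t)=\int_{\partial\Sigma}\langle\partial_t,\nu\rangle$ gives $\partial\Sigma=\emptyset$. Testing with $t\partial_t$ then shows that $t$ is constant on $\Sigma$. By the constancy theorem $\Sigma$ is a whole slice, and since it lies in $M$, it equals $\Sigma_0$.

Finally, the slices $\{t=t_k\}$ are properly embedded FBMHs whose areas tend to $\area(\Sigma_0)$. A properly embedded FBMH of least area would therefore be a minimizer for $\A_0$ different from $\Sigma_0$.
\end{proof}

\end{document}
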